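# On the number of singular points of second order theta divisors in dimension three

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface with isolated singularities in the linear system |2Θ| on a principally polarized abelian threefold has at most 21 singular points. This number is attained on the Jacobian of the Klein quartic.

## Introduction

All varieties are defined over ℂ. A node is an ordinary double point.

How many isolated singular points can a member of a given linear system have? For surfaces the main restriction is the following inequality of Miyaoka [Mi].

**Theorem (Miyaoka).** *Let Y be a normal projective surface with only rational double points and with K_Y nef, and let X be its minimal resolution. Let μ_p be the Milnor number and G_p the local fundamental group at p. Then*

$$\sum_{p\in\operatorname{Sing}Y}\Bigl(\mu_p+1-\frac1{|G_p|}\Bigr)\le c_2(X)-\frac13K_X^2 .$$

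On abelian varieties the question has mostly been studied for theta divisors. The best known example is that of Varley [V]; Beauville [B] explains it by means of the lattice E₈.

**Theorem (Varley).** *There is an indecomposable principally polarized abelian fourfold, not a Jacobian, with ten vanishing thetanulls.*

We settle the question for the system |2Θ| in dimension three. We know of no earlier determination of this maximum. The upper bound comes from Miyaoka's inequality and a count with the Gauss map, of the kind made for theta divisors in [CGS].

**Proposition 1.** *Let D be an ample effective divisor on an abelian threefold, with D³ = 48 and with finite singular locus. Then D has at most 21 singular points. If it has 21, all of them are nodes.*

The new point is that equality occurs.

**Theorem.** *Let (J,Θ) be the Jacobian of the Klein quartic, with Θ symmetric. There is a member D of |2Θ| whose singular locus consists of exactly 21 nodes, all at points of order two. Hence 21 is the largest number of singular points of a member of |2Θ| with isolated singularities on a principally polarized abelian threefold.*

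The surface D lies in the pencil of invariant theta functions of order two, which occurs in the computation of the invariant ring by Markushevich and Moreau [MM]. We describe this pencil geometrically. Its base curve is the Scorza correspondence (see [DK]) of the invariant theta characteristic (see [KS]). We prove that this curve is smooth, and this forces the singularities of D to be isolated.

**Corollary 1.** *On a principally polarized abelian threefold, a member of |2Θ| with isolated singularities contains at most 21 of the 64 points killed by 2. This bound is sharp.*

**Corollary 2.** *Among the members of |2Θ| with only rational double points on principally polarized abelian threefolds, the least degree of the Gauss map is 6.*

The result concerns this one linear system. We neither determine the maximum for higher multiples of Θ nor prove that our example is unique.

Proposition 1 is proved in §1. In §2 we first find the points which will be singular, then study the base curve of the pencil, and finally construct D.

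## §1 Preliminaries

Let D be an ample effective divisor with finite singular locus on an abelian threefold A. Then D is connected and normal, hence irreducible.

For a singular point p, let μ_p be the Milnor number of D and μ′_p that of a general plane section through p. Let e_p be the multiplicity of the Jacobian ideal in O_{D,p}. Teissier's formula [T, Chapter II] says

$$e_p=\mu_p+\mu'_p .$$

**Lemma 1.** *The Gauss map D ⇢ ℙ² has degree D³ − Σ e_p. In particular Σ e_p ≤ D³.*

*Proof.* Let s be a section defining D. For a constant vector field v, the derivative ∂_v s is a well defined section of O_D(D). These sections define the Gauss map, and their base ideal is the Jacobian ideal.

The base locus is finite, so two general sections meet properly, with total intersection number D³. At a singular point p they generate a reduction of the Jacobian ideal. Since O_{D,p} is Cohen–Macaulay, their local intersection number is e_p. Their other common zeros form a general fibre of the Gauss map. ∎

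**Lemma 2.** *We have e_p = k+1 at a point of type A_k, and e_p = k+2 at a point of type D_k or E_k. At any other singular point e_p ≥ 10.*

*Proof.* Case 1: The Hessian of a local equation has rank at least 2. Then p is of type A_k, and a general plane section has a node. So μ′_p = 1.

Case 2: The rank is at most 1. Then μ′_p ≥ 2. For types D_k and E_k a general plane section has an ordinary cusp, so μ′_p = 2. If p is not a rational double point, then μ_p ≥ 8, because every isolated hypersurface singularity with Milnor number at most 7 is simple [AGV, §15]. ∎

**Lemma 3.** *If D has only rational double points, then*

$$\sum_p\Bigl(\mu_p+1-\frac1{|G_p|}\Bigr)\le\frac23D^3 .$$

*Proof.* Let X be the minimal resolution. By adjunction K_D = D|_D is ample, and K_X² = D³. The sequence 0 → O_A(−D) → O_A → O_D → 0 gives

$$\chi(\mathcal O_X)=\chi(\mathcal O_D)=D^3/6 .$$

By Noether's formula c₂(X) = 2D³ − D³ = D³. Now apply Miyaoka's theorem. ∎

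*Proof of Proposition 1.* Suppose that D has at least 21 singular points. If one of them is not a rational double point, Lemma 2 gives Σ e_p ≥ 20·2 + 10 > 48. This contradicts Lemma 1.

Hence Lemma 3 applies, and its right side is 32. A node contributes 3/2 to the left side, and any other rational double point contributes at least 8/3. Since

$$22\cdot\frac32>32,\qquad 20\cdot\frac32+\frac83>32,$$

there are exactly 21 singular points and all are nodes. ∎

## §2 Main result

Let C be the quartic x³y + y³z + z³x = 0. Put H = Aut C and J = Pic⁰(C). We use the following standard facts; see [E] and [MM].

1. The group H is simple of order 168. Its orbits on C have 24, 56, 84 or 168 points.
2. On the tangent space T₀J, an involution of H has trace −1. An element of order 7 has eigenvalues ζ, ζ², ζ⁴ for some primitive seventh root of unity ζ.
3. The period lattice of J is stable under multiplication by the scalar α = (1+√−7)/2.

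**Theorem.** *There is a member D of |2Θ| on J whose singular locus consists of exactly 21 nodes, all at points of order two.*

*Proof.* The system |2Θ| is the same for all symmetric theta divisors. We will choose one which is invariant under H.

### 1. The points of order two

**Lemma 4.** *The origin is the only point of J fixed by H. There is a three-dimensional vector space V over 𝔽₂ such that H ≅ GL(V) and J[2] ≅ V ⊕ V\* equivariantly. Under this isomorphism the Weil pairing is*

$$\langle(v,f),(v',f')\rangle=f(v')+f'(v).$$

*Proof.* Let g ∈ H have order 7. By fact 2, the isogeny 1−g has degree

$$\prod_{j=1}^6(1-\zeta^j)=7 .$$

So a point fixed by H is killed by 7.

Let Q ⊂ H be a Klein four-group. The sum of the traces of its elements on T₀J is 0, so Q fixes no nonzero tangent vector. Hence the sum of its elements is the zero endomorphism of J. So a point fixed by H is also killed by 4, and is therefore 0.

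Since αᾱ = 2 and α + ᾱ = 1, we have

$$J[2]=J[\alpha]\oplus J[\bar\alpha],\qquad J[\alpha]=\bar\alpha J[2],\qquad J[\bar\alpha]=\alpha J[2].$$

Both summands have order 8 and are stable under H. Multiplication by α or ᾱ multiplies the Riemann form by 2, so both are isotropic. Thus the Weil pairing identifies J[ᾱ] with the dual of V = J[α].

By the first assertion, H acts nontrivially on V. Since H is simple and |GL(V)| = 168, the map H → GL(V) is an isomorphism. ∎

Theta characteristics κ on C correspond bijectively to quadratic forms on J[2] associated with the Weil pairing, by

$$q_\kappa(\eta)=h^0(\kappa+\eta)+h^0(\kappa)\pmod 2 .$$

The parity of κ is the Arf invariant of q_κ [Mu].

Let κ correspond to the form q(v,f) = f(v). This form is invariant and has Arf invariant 0. So κ is invariant and even. As C is not hyperelliptic, a line bundle of degree 2 on C has h⁰ ≤ 1. Hence h⁰(κ) = 0.

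From now on we take

$$\Theta=\{\eta\in J\mid h^0(\kappa+\eta)>0\}.$$

This divisor is symmetric and invariant under H, and 0 ∉ Θ. A point (v,f) of J[2] lies on Θ if and only if f(v) = 1.

Put

$$\Sigma=\{(v,f)\in J[2]\mid v\ne0,\ f\ne0,\ f(v)=0\}.$$

This is the set of complete flags in V. Hence Σ is a single orbit of H, it has 7·3 = 21 points, and it is disjoint from Θ.

### 2. The base curve

Let δ: C × C → J be the map (p,q) ↦ p−q, and let S be its image. Let Δ be the diagonal.

Since C is not hyperelliptic, δ is injective outside Δ, and δ⁻¹(0) = Δ. The image of the differential at (p,q) is spanned by the two lines corresponding to p and q under the canonical embedding. So δ is an immersion outside Δ. Being proper, it induces an isomorphism

$$(C\times C)\setminus\Delta\ \cong\ S\setminus\{0\}.$$

The surface S is symmetric and invariant under H.

The next lemma is classical for every non-hyperelliptic curve of genus 3. In our case it has a short proof.

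**Lemma 5.** *S is linearly equivalent to 2Θ.*

*Proof.* The map −1 acts trivially on H₂(J,ℤ). So δ and the sum map send the fundamental class of C × C to the same class. The first map has degree 1 onto S. The second has degree 2 onto a translate of Θ. Hence O_J(S−2Θ) lies in Pic⁰(J).

This line bundle is invariant under H. The principal polarization identifies Pic⁰(J) with J equivariantly, so the bundle is trivial by Lemma 4. ∎

**Lemma 6.** *The scheme S ∩ Θ is a smooth curve.*

*Proof.* Let T = δ\*Θ. Since 0 ∉ Θ, this is an effective divisor on C × C disjoint from Δ, and δ maps it isomorphically onto S ∩ Θ. It is invariant under the diagonal action of H.

By adjunction and Lemma 5,

$$-2\chi(\mathcal O_T)=\Theta\cdot2\Theta\cdot3\Theta=36 .$$

Let π: T → C be the first projection. The curve {p} × C meets Δ, so it is not contained in T. Its intersection number with T is Θ·(p−C) = 3. Hence π is finite and flat of degree 3.

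We claim that T is reduced. Otherwise it has exactly one multiple component, and this component has degree 1 over C. It is then the graph of a morphism u: C → C which commutes with H. The morphism u is not constant, because H has no fixed point on C. So u is an automorphism in the centre of H, that is, the identity. This contradicts T ∩ Δ = ∅.

Therefore the discriminant of π is a nonzero section of (det π_\*O_T)^{−2}. By Riemann–Roch,

$$\deg\pi_*\mathcal O_T=\chi(\mathcal O_T)-3\chi(\mathcal O_C)=-18+6=-12 .$$

So the discriminant divisor has degree 24. It is invariant under H. By fact 1 it is an orbit of 24 points, each with multiplicity one.

Let T^ν be the normalization of T. At each p ∈ C,

$$\operatorname{ord}_p\operatorname{disc}(T/C)=\operatorname{ord}_p\operatorname{disc}(T^\nu/C)+2\operatorname{length}\bigl(\pi_*(\mathcal O_{T^\nu}/\mathcal O_T)\bigr)_p .$$

The left side is at most 1, so the length is zero. Hence T is normal, and so smooth. ∎

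### 3. The construction of D

By Lemma 5 there is a rational function φ on J with divisor S − 2Θ. This divisor is invariant, so H acts on φ through a character. The group H has no nontrivial character, hence φ is invariant.

All sections of O_J(2Θ) are even [BL, §4.6], and φ is a quotient of two of them. Thus φ(−z) = φ(z).

The function φ is regular at the points of Σ. Since Σ is one orbit, φ takes the same value c at all of them. Define

$$D=\operatorname{div}(\varphi-c)+2\Theta\in|2\Theta| .$$

Let σ ∈ Σ. Since 2σ = 0, we have φ(σ−w) = φ(σ+w) for small w. So dφ vanishes at σ, and D is singular there.

It remains to control the other singular points. Let θ be a section defining Θ, and put s = φθ². Then s defines S, and s − cθ² defines D. Hence

$$D\cap\Theta=S\cap\Theta$$

as schemes. By Lemma 6 this is a smooth curve. So the differentials of θ and s − cθ² are independent along it. In particular D is smooth at every point of D ∩ Θ.

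The singular locus of the scheme D is therefore a closed subset of J which does not meet the ample divisor Θ. Hence it is finite.

Now D³ = 8Θ³ = 48, and Sing D contains the 21 points of Σ. By Proposition 1, Sing D = Σ and all these points are nodes. ∎

*Proof of Corollary 1.* The natural action of −1 on O(2Θ) is trivial on all global sections, and on the fibre at each point killed by 2. Hence a member of |2Θ| through such a point has an even local equation, and is singular there. The bound follows from Proposition 1, and the Theorem shows that it is attained. ∎

*Proof of Corollary 2.* At every rational double point we have

$$e_p\le\frac43\Bigl(\mu_p+1-\frac1{|G_p|}\Bigr).$$

For type A_k this is equivalent to (k+1)² ≥ 4, by Lemma 2. For types D_k and E_k it follows from k ≥ 4 and |G_p| ≥ 8.

By Lemma 3, the integer Σ e_p is at most 128/3, hence at most 42. So the Gauss map has degree at least 6 by Lemma 1. For the surface of the Theorem the degree is 48 − 2·21 = 6. ∎
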